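\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathfrak X}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[A rank-free bound]{A rank-free bound for the distinguishing
number of a primitive coherent configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Babai's elementary bound for the orders of uniprimitive groups
\cite{Ba} rests on the \emph{distinguishing number} $D$ of a primitive
coherent configuration: the least number of points that tell two given
points apart. For a configuration with $n$ points, rank $r$ and largest
valency $n-\rho$ he proved that $D\ge\rho/(r-1)$. This is a basic tool
in bounded rank (see for example \cite{Ki}). But the rank can be as
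large as $n$, and it has remained open what the right bound is in terms
of $\rho$ and $n$ alone, in particular whether $D\ge c\rho$ for an
absolute constant $c>0$. We will prove (Theorem~\ref{thm:D}) that
$$
D\ \ge\ \rho\cdot\frac{\max\{1,\log(n/\rho)\}}{\log n}.
$$
This is best possible up to a constant factor when $n/\rho\ge\log n$,
and up to a factor $O(\log\log n)$ otherwise. In particular
$D\ge c\rho$ is false in general, but true with $c=\varepsilon$ when
$\rho\le n^{1-\varepsilon}$.

The main application is to Babai's conjecture \cite[\S1.5]{SW} that a
primitive coherent configuration, outside a list of exceptions, is
completely split by individualising a few points and refining the
colouring. (Eberhard \cite{Eb} showed that the original list has to be
enlarged.) For strongly regular graphs it was recently proved that
$O(\log n)$ points suffice \cite{DGMN,No}. In arbitrary rank the best
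bound is $O(n^{1/3}(\log n)^{4/3})$, due to Sun and Wilmes \cite{SW},
and to our knowledge nothing better was known even when all valencies
are at most $n/2$. In that case we obtain $O((\log n)^2)$, and we prove
the conjecture with a polylogarithmic bound whenever $n/\rho$ is
polylogarithmic. In fact we determine the size of a smallest resolving
set of every primitive coherent configuration up to a factor
$O(\log n)$, see Theorem~\ref{thm:mu}. For smaller $\rho$ we do not
settle the conjecture.

\vskip 5pt
Logarithms are natural, and $0\log0=0$. A (homogeneous) \emph{coherent
configuration} $\X$ of rank $r$ is a finite set $V$ with a surjective
colouring $c\colon V\times V\to\{0,\dots,r-1\}$ satisfying three
conditions. First, $c(u,v)=0$ exactly when $u=v$. Second, $i=c(u,v)$
determines $i^*=c(v,u)$. Third, the number $p^i_{jk}$ of points $w$ with
$c(u,w)=j$ and $c(w,v)=k$ depends only on $j$, $k$ and $i=c(u,v)$.
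We assume that $n=|V|\ge2$, and write:
\begin{itemize}
\item $R_i$ for the set of pairs of colour $i$, and $A_i$ for its
  adjacency matrix;
\item $n_i=|R_i|/n$ for the \emph{valency} of $i$, the common row and
  column sum of $A_i$;
\item $n_{\max}=\max_i n_i$ and $\rho=n-n_{\max}$;
\item $D(u,v)$ for the number of points $x$ with $c(x,u)\ne c(x,v)$
  (such points \emph{distinguish} $u$ and $v$), and
  $D=\min_{u\ne v}D(u,v)$;
\item $\mu$ for the least size of a \emph{resolving set}, that is, a set
  containing a distinguishing point for any two distinct points
  (see the survey \cite{BC});
\item $H(\pi)=\sum_{C\in\pi}\frac{|C|}n\log\frac n{|C|}$ for the entropy
  of a partition $\pi$ of $V$, and
  $H(\X)=\sum_i\frac{n_i}n\log\frac n{n_i}$.
\end{itemize}
A colour $i\ne0$ is \emph{connected} if the undirected graph
$R_i\cup R_{i^*}$ is connected, and $\X$ is \emph{primitive} if all
nonzero colours are connected.

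We begin with two known estimates for $\mu$. The upper one is Babai's
\cite[Lemma 5.4]{Ba}. The lower one is the usual entropy bound, which
Vazquez \cite{Va} applied to several families of association schemes.

\begin{lem}\label{lem:known}
  Every coherent configuration satisfies
  $$
  \frac{\log n}{H(\X)}\le\mu\le
  \Big\lceil\frac{2n\log n}{D}\Big\rceil .
  $$
\end{lem}
\begin{proof}
  Let $S$ be a resolving set and $u$ a uniformly random point. The
  colours $c(x,u)$ with $x\in S$ determine $u$, and each has entropy
  $H(\X)$. Entropy is subadditive, so $\log n\le|S|\,H(\X)$.

  The probability that $s$ independent random points leave some pair
  undistinguished is at most $\binom n2e^{-sD/n}$. This is less than $1$
  for $s\ge2n\log n/D$.
\end{proof}

For positive reals $a,b$ put $\Phi(a,b)=(a-b)\log(a/b)$. This function
is symmetric and non-negative. The log sum inequality
\cite[Theorem 2.7.1]{CT} states that
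$\sum a_w\log(a_w/b_w)\ge a\log(a/b)$, where $a=\sum a_w$ and
$b=\sum b_w$. Adding the same inequality with the two sequences
interchanged gives the next lemma.

\begin{lem}\label{lem:logsum}
  For finite sequences of positive reals,
  $$
  \Phi\Big(\sum_wa_w,\sum_wb_w\Big)\le\sum_w\Phi(a_w,b_w).
  $$
\end{lem}

We will bound $D$ by means of an isoperimetric inequality for a special
kind of partition.

\begin{defn}
  Let $i\ne0$ be a colour and $\pi$ a partition of $V$. We call $\pi$
  \emph{equitable for $i$} if, for every cell $C$, the number of
  neighbours that a point $u$ has in $C$ in the graph
  $R_i\cup R_{i^*}$ depends only on the cell of $u$. We write
  $\delta_i(\pi)$ for the proportion of pairs in $R_i$ whose two points
  lie in different cells.
\end{defn}

For arbitrary partitions one has the path counting argument of Babai and
Szegedy \cite{BSz}, extended to coherent configurations by Pyber and
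Skresanov \cite{PS}. It loses a factor of the order of the diameter of
the graph, and a cycle cut into two arcs shows that this loss is
unavoidable. For equitable partitions we will replace the diameter by
$\log n$.

The method is to compare the rates at which two entropies grow under the
heat flow. This way of proving entropy inequalities goes back to Stam
\cite{St}, and Carlen, Lieb and Loss \cite{CLL} used it to bound the
entropies of marginals. What coherence contributes is that all edges of
the graph produce entropy at the same rate.

Until the end of the proof of Theorem~\ref{thm:key} we fix a connected
colour $i$. For $t\ge0$ put
$$
P=\frac{A_i+A_i^{\mathsf T}}{2n_i},\qquad
K_t=e^{t(P-I)}=e^{-t}\sum_{s\ge0}\frac{t^sP^s}{s!},
$$
and for $C\subseteq V$ write $K_t(u,C)=\sum_{w\in C}K_t(u,w)$. Whether
or not $i=i^*$, the matrix $P$ is the transition matrix of the simple
random walk on the regular graph $R_i\cup R_{i^*}$.

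\begin{prop}\label{prop:heat}
  \begin{enumerate}
  \item The matrix $K_t$ is symmetric and stochastic, and $K_0=I$. Its
    entries are positive for $t>0$ and tend to $1/n$ as $t\to\infty$.
  \item The entry $K_t(u,w)$ depends only on $t$ and $c(u,w)$.
  \item If $\pi$ is equitable for $i$ and $u,v$ lie in the same cell,
    then $K_t(u,C)=K_t(v,C)$ for all $C\in\pi$.
  \end{enumerate}
\end{prop}
\begin{proof}
  The matrix $P$ is symmetric, stochastic and irreducible. So $1$ is a
  simple eigenvalue, with constant eigenvector, and the other
  eigenvalues are smaller than $1$. Together with the power series this
  gives (1).

  The span of the matrices $A_j$ contains $I$ and $P$ and is closed
  under multiplication. Hence it contains $K_t$, which is (2).

  In (3), the space of functions constant on the cells of $\pi$ is
  invariant under $P$, hence under $K_t$. Apply this to the indicator
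  function of $C$.
\end{proof}

For any partition $\pi$ of $V$ define
\begin{align*}
  h_\pi(t)&=-\frac1n\sum_{u\in V}\sum_{C\in\pi}K_t(u,C)\log K_t(u,C)
  &&(t\ge0),\\
  J_t^\pi(u,v)&=\sum_{C\in\pi}\Phi\big(K_t(u,C),K_t(v,C)\big)&&(t>0).
\end{align*}
Thus $h_\pi(t)$ is the entropy of the cell occupied by the walk at time
$t$, averaged over the starting point. The following computation is
standard.

\begin{lem}\label{lem:production}
  The function $h_\pi$ is continuous on $[0,\infty)$, with $h_\pi(0)=0$
  and $\lim_{t\to\infty}h_\pi(t)=H(\pi)$. For $t>0$ we have
  $$
  h_\pi'(t)=\frac1{2|R_i|}\sum_{(u,v)\in R_i}J_t^\pi(u,v).
  $$
\end{lem}
\begin{proof}
  The first sentence follows from Proposition~\ref{prop:heat}(1).

  Fix a cell $C$ and put $f(u)=K_t(u,C)$, which is positive for $t>0$.
  Its derivative in $t$ is
  $\dot f(u)=\sum_vP(u,v)\big(f(v)-f(u)\big)$, and $\sum_u\dot f(u)=0$.
  Since $P$ is symmetric,
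  \begin{align*}
    -\frac d{dt}\sum_uf(u)\log f(u)
    &=\sum_{u,v}P(u,v)\big(f(u)-f(v)\big)\log f(u)\\
    &=\frac12\sum_{u,v}P(u,v)\,\Phi\big(f(u),f(v)\big)\\
    &=\frac1{2n_i}\sum_{(u,v)\in R_i}\Phi\big(f(u),f(v)\big).
  \end{align*}
  Now sum over $C$, divide by $n$, and use $|R_i|=nn_i$.
\end{proof}

Let $\omega$ denote the partition of $V$ into singletons. Coherence
turns the average in Lemma~\ref{lem:production} into a bound for each
single edge.

\begin{lem}\label{lem:edge}
  For every partition $\pi$, every $(u,v)\in R_i$ and every $t>0$,
  $$
  J_t^\pi(u,v)\le J_t^\omega(u,v)=2h_\omega'(t).
  $$
\end{lem}
\begin{proof}
  The inequality is Lemma~\ref{lem:logsum}, applied in each cell of
  $\pi$.

  By Proposition~\ref{prop:heat}(2), the matrix $K_t$ has a constant
  value $\kappa_j$ on $R_j$. Since it is symmetric,
  $$
  J_t^\omega(u,v)=\sum_w\Phi\big(K_t(u,w),K_t(w,v)\big)
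  =\sum_{j,k}p^i_{jk}\,\Phi(\kappa_j,\kappa_k).
  $$
  So $J_t^\omega$ is constant on $R_i$. It therefore equals its average
  over $R_i$, which is $2h_\omega'(t)$ by Lemma~\ref{lem:production}.
\end{proof}

We can now prove the inequality on which all our bounds depend.

\begin{thm}\label{thm:key}
  Let $i$ be a connected colour of a coherent configuration on $n$
  points, and let $\pi$ be equitable for $i$. Then
  $$
  H(\pi)\le\delta_i(\pi)\log n .
  $$
\end{thm}
\begin{proof}
  Put $\delta=\delta_i(\pi)$, and let $(u,v)\in R_i$ and $t>0$. If $u$
  and $v$ lie in the same cell, then $J_t^\pi(u,v)=0$ by
  Proposition~\ref{prop:heat}(3). Each of the other $\delta|R_i|$ pairs
  satisfies $J_t^\pi(u,v)\le2h_\omega'(t)$ by Lemma~\ref{lem:edge}.
  Hence Lemma~\ref{lem:production} gives
  $$
  h_\pi'(t)\le\delta\,h_\omega'(t)\qquad(t>0).
  $$
  The continuous function $\delta h_\omega-h_\pi$ is thus non-decreasing
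  on $[0,\infty)$. It vanishes at $0$, so its limit
  $\delta\log n-H(\pi)$ is non-negative.
\end{proof}

Applying this to the partitions defined by single points, we obtain the
bound announced at the beginning, in a stronger form.

\begin{thm}\label{thm:D}
  Every primitive coherent configuration satisfies
  $$
  D\ \ge\ \frac{n\,H(\X)}{\log n}
  \ \ge\ \rho\cdot\frac{\max\{1,\log(n/\rho)\}}{\log n}.
  $$
  In particular $D\ge\varepsilon\rho$ if $\rho\le n^{1-\varepsilon}$,
  and $D\ge\varepsilon n$ if $n_{\max}\le n^{1-\varepsilon}$.
\end{thm}
\begin{proof}
  For $x\in V$ let $\pi_x$ be the partition with cells
  $C_j=\{u: c(x,u)=j\}$. As $|C_j|=n_j$, we have $H(\pi_x)=H(\X)$. For
  $u\in C_j$ and any colour $l$, exactly $p^j_{kl}$ points $v\in C_k$
  satisfy $c(v,u)=l$. So $\pi_x$ is equitable for every nonzero colour.

  Fix $i\ne0$. On $R_i$ the function $D(u,v)$ has the constant value
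  $D_i=n-\sum_jp^i_{j^*j}$. Count the triples $(x,u,v)$ in which
  $(u,v)\in R_i$ and $x$ distinguishes $u$ and $v$. By
  Theorem~\ref{thm:key},
  $$
  |R_i|\,D_i=\sum_{x\in V}\delta_i(\pi_x)\,|R_i|
  \ge|R_i|\,\frac{n\,H(\X)}{\log n}.
  $$
  This proves the first inequality.

  Next,
  $$
  H(\X)\ge\log\frac n{n_{\max}}
  =-\log\Big(1-\frac\rho n\Big)\ge\frac\rho n.
  $$
  Moreover, after one largest valency is removed the others have sum
  $\rho$, so $H(\X)\ge\frac\rho n\log\frac n\rho$. The remaining
  assertions follow from these estimates.
\end{proof}

To see that little is lost, consider the \emph{Hamming scheme} $H(d,m)$.
Its points are the $n=m^d$ words of length $d$ over $m$ letters, and
pairs are coloured by their Hamming distance.

\begin{prop}\label{prop:Hamming}
  If $m>d\ge2$, then $H(d,m)$ is primitive,
  $m/d\le n/\rho\le2m/d$, and
  $$
  D\le\frac{4\rho}d\le
  8\rho\cdot\frac{\max\{\log\log n,\log(n/\rho)\}}{\log n}.
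  $$
  In particular $D/\rho$ can be arbitrarily small.
\end{prop}
\begin{proof}
  Let $u,v$ be words at distance $1$. Since $m\ge3$, for each
  $1\le j\le d$ some word has distance $j$ from both. Hence all nonzero
  colours are connected.

  The valencies are $\binom da(m-1)^{d-a}$ for $0\le a\le d$, and they
  do not increase with $a$, because $m-1\ge d$. So
  $\rho/n=1-(1-1/m)^d$. From
  $1-d/m\le(1-1/m)^d\le(1+d/m)^{-1}$ we get
  $d/(2m)\le\rho/n\le d/m$.

  A word distinguishes $u$ and $v$ exactly when it agrees with one of
  them in the position where they differ. Therefore
  $D\le2n/m\le4\rho/d$.

  If $m\ge d^2$, then $n/\rho\ge\sqrt m$, so $\log n\le2d\log(n/\rho)$.
  If $m<d^2$, then $\log n\le2d\log d\le2d\log\log n$, since
  $d\le\log n$. In both cases the last inequality follows.
\end{proof}

We now turn to resolving sets. Once the points of a resolving set are
individualised, a single round of colour refinement gives all points
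different colours. So the following theorem contains the case of Babai's
conjecture promised above, and in this case no exceptions are needed.

\begin{thm}\label{thm:mu}
  Every primitive coherent configuration satisfies
  $$
  \frac{\log n}{H(\X)}\ \le\ \mu\ \le\
  \Big\lceil\frac{2(\log n)^2}{H(\X)}\Big\rceil .
  $$
  Moreover:
  \begin{enumerate}
  \item $(n-1)/\rho\le\mu\le\lceil2(n/\rho)(\log n)^2\rceil$, so $\mu$
    is polylogarithmic in $n$ if and only if $n/\rho$ is;
  \item if $n_{\max}\le n/2$, then $\mu\le\lceil3(\log n)^2\rceil$;
  \item if $n_{\max}\le n^{1-\varepsilon}$ with $\varepsilon>0$, then
    $\mu\le\lceil2\varepsilon^{-1}\log n\rceil$.
  \end{enumerate}
\end{thm}
\begin{proof}
  The displayed bounds follow from Lemma~\ref{lem:known} and
  Theorem~\ref{thm:D}. The upper bounds in (1)--(3) then follow from
  $H(\X)\ge\log(n/n_{\max})\ge\rho/n$.

  For the lower bound in (1), let $j$ be a colour of largest valency and
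  $S$ a resolving set. At most one point $u$ has $c(x,u)=j$ for all
  $x\in S$, and there are at most $|S|\rho$ other points.
\end{proof}

The factor $\log n$ between the two displayed bounds cannot be removed,
even in rank three.

\begin{prop}
  Each of the displayed bounds in Theorem~\ref{thm:mu} is attained, up
  to a constant factor, by infinitely many primitive coherent
  configurations of rank three.
\end{prop}
\begin{proof}
  a) Let $\X=H(2,m)$ with $m\to\infty$. The valencies are $1$, $2(m-1)$
  and $(m-1)^2$, so $H(\X)\sim(2/m)\log m$ and $\log n/H(\X)\sim m$. One
  row and one column together form a resolving set. Hence $\mu<2m$.

  b) Let $p$ be a large prime, $V=\mathbb F_p^2$, and $\Sigma$ a set of
  directions of this affine plane with $2\le|\Sigma|\le p-1$. Join two
  points if the line through them has its direction in $\Sigma$. This is
  the point graph of a net, so it is strongly regular, of valency
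  $|\Sigma|(p-1)$. The graph and its complement are connected, so it
  defines a primitive configuration $\X$ of rank three.

  Put $\alpha=p^{-1/5}$ and $s=\lfloor(\log p)/(10\alpha)\rfloor$. Let
  each of the $p+1$ directions belong to $\Sigma$ independently with
  probability $\alpha$.

  Fix a set $S$ of $s$ points. For $z\notin S$ let $\Theta(z)$ be the
  set of directions of the lines joining $z$ to the points of $S$. There
  are $N=\lceil p/s^2\rceil$ points $z_1,\dots,z_N\notin S$ whose sets
  $\Theta(z_j)$ are pairwise disjoint. Indeed, suppose that $j$ points
  have been chosen, where $1\le j<N$. At most $js^2<p$ lines meet $S$
  and have a direction already used. These lines cover $S$ but not $V$,
  and any point outside them can serve as $z_{j+1}$.

  The events $\Theta(z_j)\cap\Sigma=\emptyset$ are independent, and each
  has probability at least
  $(1-\alpha)^s\ge e^{-2\alpha s}\ge p^{-1/5}$. If two of them occur,
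  then $S$ is not resolving. Since $N=p^{3/5+o(1)}$, the probability
  that $S$ is resolving is at most
  $$
  N(1-p^{-1/5})^{N-1}=\exp\big(-p^{2/5+o(1)}\big).
  $$
  There are at most $p^{2s}=\exp(p^{1/5+o(1)})$ sets $S$, so $\mu>s$
  with probability tending to $1$. By Chebyshev's inequality we may
  require $|\Sigma|\sim\alpha p$ as well. Then
  $H(\X)\sim\alpha\log(1/\alpha)=\frac15\alpha\log p$, and
  $(\log n)^2/H(\X)\sim200s$.
\end{proof}

\begin{rem}
  Equality holds in Theorem~\ref{thm:key} for the colour $1$ of
  $H(d,m)$ and the partition by the first $a$ letters: here
  $H(\pi)=a\log m$ and $\delta_1(\pi)=a/d$. The theorem does not extend
  to all connected vertex-transitive graphs. Two copies of $K_m$ joined
  by a perfect matching have an equitable partition of entropy $\log2$
  that cuts only a proportion $1/m$ of the edges.
\end{rem}

\begin{rem}
  A resolving set is a base for the automorphism group, so
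  $|\Aut(\X)|\le n^\mu$. It also bounds the Weisfeiler--Leman dimension
  by $\mu+1$, by the argument of \cite[Lemma 2.4]{No}.
  Theorem~\ref{thm:mu}(2) applies, for instance, to every primitive
  configuration with no symmetric colour other than $0$, since
  $n_i=n_{i^*}$.
\end{rem}

\begin{rem}
  We do not know whether the term $1$ in Theorem~\ref{thm:D} can be
  replaced by a constant multiple of $\log\log n$, which would match
  Proposition~\ref{prop:Hamming} in the whole range. As for the
  remaining case of Babai's conjecture, Theorem~\ref{thm:mu}(1) shows
  that resolving sets cannot give a polylogarithmic bound there. Further
  rounds of refinement have to be used, as they are for strongly regular
  graphs in \cite{DGMN,No}.
\end{rem}

\begin{thebibliography}{DGMN}

\bibitem[Ba]{Ba} L. Babai, \emph{On the order of uniprimitive
permutation groups}, Ann. of Math. (2) \textbf{113} (1981), 553--568.

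\bibitem[BSz]{BSz} L. Babai and M. Szegedy, \emph{Local expansion of
symmetrical graphs}, Combin. Probab. Comput. \textbf{1} (1992), 1--11.

\bibitem[BC]{BC} R. F. Bailey and P. J. Cameron, \emph{Base size, metric
dimension and other invariants of groups and graphs}, Bull. Lond. Math.
Soc. \textbf{43} (2011), 209--242.

\bibitem[CLL]{CLL} E. A. Carlen, E. H. Lieb and M. Loss, \emph{A sharp
analog of Young's inequality on $S^N$ and related entropy inequalities},
J. Geom. Anal. \textbf{14} (2004), 487--520.

\bibitem[CT]{CT} T. M. Cover and J. A. Thomas, \emph{Elements of
Information Theory}, 2nd ed., Wiley, 2006.

\bibitem[DGMN]{DGMN} R. Dbouk, J. Germany, A. E. Mouawad and S. Najem,
\emph{Probing the symmetries of strongly regular graphs and a resolution
of two conjectures of Babai}, arXiv:2612.24914.

\bibitem[Eb]{Eb} S. Eberhard, \emph{Hamming sandwiches},
arXiv:2203.03687.

\bibitem[Ki]{Ki} B. Kivva, \emph{On the automorphism groups of rank-4
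primitive coherent configurations}, arXiv:2110.13861.

\bibitem[No]{No} T. Novotn\'y, \emph{The Weisfeiler--Leman dimension of
strongly regular graphs}, arXiv:2612.29404.

\bibitem[PS]{PS} L. Pyber and S. V. Skresanov, \emph{On the automorphism
group of a distance-regular graph}, arXiv:2312.00383.

\bibitem[St]{St} A. J. Stam, \emph{Some inequalities satisfied by the
quantities of information of Fisher and Shannon}, Information and
Control \textbf{2} (1959), 101--112.

\bibitem[SW]{SW} X. Sun and J. Wilmes, \emph{Structure and automorphisms
of primitive coherent configurations}, arXiv:1510.02195.

\bibitem[Va]{Va} M. Vazquez, \emph{Default-distance entropy and metric
dimension in finite geometries}, arXiv:2608.27788.

\end{thebibliography}

\end{document}
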